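\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{i)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

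\title[Spectral gaps of tight-binding graphene dots]{Spectral gaps of graphene quantum dots\\ in the tight-binding model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tight-binding Hamiltonian of graphene flakes built from complete Clar sextets, with no assumption on the regularity of the edge. Every such flake with $N$ atoms has no eigenvalue closer to zero than $cN^{-1/2}$, where $c>0$ is universal. For simply connected flakes the optimal constant has a limit as $N\to\infty$, which lies between $2.69$ and $2.75$. This is smaller than the value $3.35$ predicted by the Faber--Krahn inequality for the Dirac operator. We explain the difference by finding all continuum limits of these flakes. They are exactly the two-valley Dirac operators with armchair boundary conditions whose valley phase is a measurable function with values in an interval of length $\pi/3$.
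\end{abstract}

\maketitle

\section{Introduction}
A graphene quantum dot is a finite piece of the honeycomb lattice. In the tight-binding model its Hamiltonian is the adjacency matrix of this piece. The gap in the spectrum around zero, known in chemistry as the HOMO--LUMO gap, decides whether the dot behaves as a semiconductor. For large dots it is customary to replace the matrix by two copies of the massless Dirac operator on a region $\Omega\subset\R^2$, one for each valley. An armchair edge is then modelled by a boundary condition that couples the valleys through a number $\nu$ of modulus one \cite{AB,BF}.

The gap of the continuum model is well understood when $\nu$ is constant. Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV} reduced this case to infinite mass boundary conditions. They proved that, for smooth simply connected $\Omega$, all eigenvalues satisfy
\begin{equation}\label{eq:BFSV}
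\lambda^2\ge\frac{2\pi}{\abs\Omega};
\end{equation}
see also \cite{Bar,Raulot}. The sharp version of \eqref{eq:BFSV}, with the disc as the only extremal domain, was conjectured in \cite{ABLO} and recently proved by Ammari and Qiu \cite{AQ}.

It is much less clear what these results say about the lattice. The boundary condition is derived for a straight edge, whereas a flake may have corners, necks and holes of atomic size. Moreover, $\nu$ may change at a corner (see \cite{BSVV} for the role of corners). The law $N^{-1/2}$ for the gap of a flake with $N$ atoms is known for triangles, which can be solved explicitly \cite{RN}, and has been observed numerically for other regular shapes \cite{ZCFP,ZCP}. We are not aware of an earlier lower bound of this order that is uniform in the shape.

Here we prove such a bound directly on the lattice. We work with the all-benzenoid flakes of Clar \cite{Clar}, which include the usual armchair triangles and hexagons. Theorem~\ref{thm:gap} gives the bound for every shape and topology. For simply connected flakes, Theorem~\ref{thm:const} determines the asymptotically optimal constant to about two percent and shows that \eqref{eq:BFSV} does not carry over to the lattice. Theorem~\ref{thm:limit} identifies the continuum operators that do describe the flakes.

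Theorem~\ref{thm:gap} is proved in Section~\ref{sec:lattice}. Section~\ref{sec:cont} treats the continuum problem, and Section~\ref{sec:limit} contains the proofs of the other two theorems. In Section~\ref{sec:valley} we return to the two-valley operator.

Several ingredients of the proofs have a history. The sum of squares in Lemma~\ref{lem:energy} is a version of the identity used in \cite{MWF} to show that leapfrog fullerenes have closed shells. Controlling a discrete holomorphic function near a rough boundary through its square is an idea from the work of Smirnov and Chelkak on the Ising model \cite{CS,Smirnov}. It was applied to dimers in \cite{Russkikh}. In those settings the square has an exact primitive, and the boundary condition is known in advance. Neither is available here, and for comparable dimer domains no particular boundary condition is expected \cite{CLR}. Our replacement is a conservation law whose defect lies in a fixed sector of $\C$. The continuum bound adapts Willmore's Gauss map argument to the surface that the Weierstrass representation \cite{Friedrich} attaches to an eigenspinor. A height function of this surface and a sphere-valued map also appear in \cite{AQ}.

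\subsection{Definitions and the main theorems}
Let $\omega=e^{2\pi i/3}$ and $\T=\Z+\Z\omega\subset\C$. The \emph{sextet} at a site $x\in\T$ consists of the three black atoms $x+\omega^k/3$ and the three white atoms $x-\omega^k/3$, $k\in\Z_3$. The sextets partition the atoms of a honeycomb lattice with bond length $1/3$.

A \emph{Clar flake} is given by a finite nonempty set $S\subset\T$. It consists of the $N=6\abs S$ atoms of the sextets at the sites of $S$, together with all bonds between them. This graph is bipartite, so the eigenvalues of its adjacency matrix are $\pm E_j(S)$, where
\[
0\le E_1(S)\le E_2(S)\le\dots\le E_{N/2}(S).
\]
The \emph{cell} of $x$ is its closed Voronoi hexagon in $\T$. We write $P=P(S)$ for the union of the cells of $S$, so that $\abs P=\sqrt3N/12$. The flake is \emph{simply connected} if $P$ is homeomorphic to a closed disc.

\begin{theorem}\label{thm:gap}
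There are universal constants $c,C>0$ such that every Clar flake with $N$ atoms satisfies
\[
E_1(S)\ge\frac{c}{\sqrt N}.
\]
If the flake is simply connected and $r$ is the inradius of $P(S)$, then
\[
\frac cr\le E_1(S)\le\frac Cr .
\]
\end{theorem}

For $N$ a multiple of six, let $E_{\min}(N)$ be the minimum of $E_1(S)$ over all simply connected Clar flakes with $N$ atoms.

\begin{theorem}\label{thm:const}
The limit $c_*=\lim_{N\to\infty}\sqrt N\,E_{\min}(N)$ exists, and
\[
2.69<\Bigl(\frac{4\pi}{\sqrt3}\Bigr)^{1/2}\le c_*<2.75 .
\]
\end{theorem}

To describe the continuum limits, let $\Omega\ni0$ be a simply connected domain of finite area. Let $\psi$ be the conformal map of the unit disc $\D$ onto $\Omega$ with $\psi(0)=0$ and $\psi'(0)>0$. A \emph{phase} is a measurable function $\varphi:\partial\D\to[-\pi/6,\pi/6]$, which we regard as a function on $\partial\Omega$ by means of $\psi$. Consider the problem
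\begin{equation}\label{eq:bvp}
\db f=h\quad\text{in }\Omega,\qquad \nn f=e^{i\varphi}\bar f\quad\text{on }\partial\Omega,
\end{equation}
where $\nn$ is the outward normal, seen as a complex number. Its meaning for irregular $\Omega$ and $\varphi$ is given in Section~\ref{sec:cont}. The solution operator $G_{\Omega,\varphi}:h\mapsto f$ is real-linear on $L^2(\Omega)$, and we will see that it is compact. We write its singular values, in decreasing order, as $2/\lambda_j(\Omega,\varphi)$. As shown in Section~\ref{sec:valley}, the numbers $\pm\lambda_j$ are the eigenvalues of the two-valley Dirac operator with $\nu=-ie^{-i\varphi}$.

Given simply connected flakes $S_n$ and numbers $\eps_n\to0$, let $\Omega_n$ be the interior of $\eps_nP(S_n)$. We write $\Omega_n\to\Omega$ if $0\in\Omega_n$, the normalized conformal maps $\psi_n:\D\to\Omega_n$ converge locally uniformly to $\psi$, and $\abs{\Omega_n}\to\abs\Omega$.

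\begin{theorem}\label{thm:limit}
Let $\Omega\ni0$ be a simply connected domain of finite area.
\begin{enumerate}
\item If $\Omega_n\to\Omega$, there are a phase $\varphi$ and a subsequence along which
\begin{equation}\label{eq:conv}
\eps_n^{-1}E_j(S_n)\to\tfrac12\lambda_j(\Omega,\varphi)\qquad\text{for all }j.
\end{equation}
\item For every phase $\varphi$ there are flakes with $\Omega_n\to\Omega$ for which \eqref{eq:conv} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $1/2$ in \eqref{eq:conv} is the Fermi velocity in our units. The proof gives convergence of the inverse operators in norm. We will also show that
\begin{equation}\label{eq:Lambda}
c_*^2=\sqrt3\,\Lambda,\qquad\text{where}\quad\Lambda=\inf_{\Omega,\varphi}\lambda_1(\Omega,\varphi)^2\abs\Omega ,
\end{equation}
and that $4\pi/3\le\Lambda<4.361$.
\end{remark}

\begin{remark}
It is not enough to assume that the edges are of armchair type, because one armchair ribbon in three is metallic \cite{BF}. For instance, the narrowest one is a path, and for even $N$ it has $E_1=2\sin\frac{\pi}{2N+2}$.
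\end{remark}

\begin{remark}
We do not compute the constants in Theorem~\ref{thm:gap}. The exact value of $\Lambda$ remains open, as does the optimal constant for flakes with holes.
\end{remark}

\subsection{Notation}
The letters $c,C$ denote positive constants, which are universal in Section~\ref{sec:lattice}. We write $x\sim y$ for neighbours in $\T$. Functions on $\T$ are identified with step functions that are constant on cells, and each cell has area $\sqrt3/2$. Norms of lattice vectors are $\ell^2$-norms. The derivative in the direction $e\in\C$ is $\partial_e=e\partial+\bar e\db$. The Cauchy transform of a function or measure $\mu$ is
\[
\Cau\mu(z)=\frac1\pi\int\frac{\id\mu(\zeta)}{z-\zeta},\qquad\text{so that }\db\Cau\mu=\mu .
\]
We write $H^p$ for the Hardy spaces of $\D$ and $\mathrm d\ell$ for arc length. Finally, $\Gamma$ is the sector
\[
\Gamma=\{te^{i\varphi}:t\ge0,\ \abs\varphi\le\pi/6\}=\{\zeta:\Re(\omega\zeta)\le0,\ \Re(\bar\omega\zeta)\le0\}.
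\]

\section{Proof of Theorem \ref{thm:gap}}\label{sec:lattice}
The idea is easiest to see in the continuum. If $f$ solves \eqref{eq:bvp} and is extended by zero, then
\[
\db(f^2)=2fh-\mu,\qquad\mu=\tfrac12f^2\nn\id\ell .
\]
The measure $\mu$ takes values in $\Gamma$. Its total variation is therefore controlled by its total mass, which equals $2\int fh$. Inverting $\db$ gives $\norm f_2^2\le C\abs\Omega^{1/2}\norm f_2\norm h_2$. This argument uses neither the regularity of the boundary nor the values of $\varphi$, and we show that it survives on the lattice.

A function on the black atoms of the flake is a map $u=(u_k):\T\to\R^3$ that vanishes outside $S$. Its sum over the neighbours of the white atom $x-\omega^k/3$ is
\[
w_k(x)=u_{k+1}(x)+u_{k-1}(x)+u_k(x-\omega^k),\qquad x\in\T .
\]
Let $Ku$ be the restriction of $w$ to $S$. The numbers $E_j(S)$ are the singular values of $K$. We set
\[
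s=\sum_ku_k,\qquad f=\frac23\sum_k\omega^ku_k,\qquad h=-\frac23\one_S\sum_k\omega^{-k}w_k ,
\]
so that $u_k=\Re(\omega^{-k}f)+s/3$ and $\abs u^2=\frac32\abs f^2+\frac13s^2$. Errors will be measured by
\[
\rho(x)=\abs{s(x)}+\sum_{y\sim x}\abs{u(y)-u(x)},\qquad x\in\T.
\]
We call $u$ \emph{$\eps$-admissible} if $\norm u\le1$ and $\norm{Ku}\le\eps\le1$.

\begin{lemma}\label{lem:energy}
Every finitely supported $u$ satisfies $\norm\rho\le C\norm w$, with both norms taken over $\T$. If $u$ is $\eps$-admissible, then $\norm\rho^2\le C\eps$.
\end{lemma}

\begin{proof}
Label the black atoms by $b=(x,k)$ and define
\[
\theta_\pm(x,k\pm1)=(x-\omega^k,k),\qquad\sigma_\pm(b)=u(b)+u(\theta_\pm b)+u(\theta_\pm^{-1}b).
\]
The permutations $\theta_\pm$ have order three, so $\sigma_\pm$ depends only on the orbit $O$ of $b$. These orbits are the black triples of the hexagons that are not sextets. Expanding the left-hand side gives
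\begin{equation}\label{eq:local}
\sum_ku_{k\pm1}(x)w_k(x)=\frac{s(x)^2}2+\frac12\sum_{b=(x,k)}u(b)\bigl[\sigma_\pm(b)+u(\theta_\pm b)-u(\theta_\pm^{-1}b)\bigr].
\end{equation}
When we sum over $x$, the last two terms cancel:
\begin{equation}\label{eq:squares}
\sum_xs(x)^2+\sum_O\sigma_\pm(O)^2=2\sum_{x\in S}\sum_ku_{k\pm1}(x)w_k(x)\le2\norm u\norm{Ku}.
\end{equation}

Each black atom has three white neighbours and lies on three hexagons. Two black atoms at minimal distance share exactly one white neighbour and one hexagon. Hence
\begin{equation}\label{eq:faces}
\norm w^2=\sum_xs(x)^2+\sum_O\sigma_+(O)^2+\sum_O\sigma_-(O)^2 .
\end{equation}
Finally, all differences of $u$ between neighbouring sites are given by
\begin{equation}\label{eq:diff}
\begin{aligned}
u_k(x)-u_k(x-\omega^k)&=s(x)-w_k(x),\\
u_{k\mp1}(x+\omega^{k\pm1})-u_{k\mp1}(x)&=\sigma_\pm(x,k\pm1)-w_k(x).
\end{aligned}
\end{equation}
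The first claim follows from \eqref{eq:faces} and \eqref{eq:diff}. The second then follows from \eqref{eq:squares}.
\end{proof}

The next lemma is the basis of all three theorems. For $X\in C(P)$ and $x\in S$, let $\osc_xX$ be the oscillation of $X$ on the union of the cells of $x$ and of its neighbours in $S$.

\begin{lemma}\label{lem:square}
Let $u$ be $\eps$-admissible. There is a $\Gamma$-valued measure $\mu$ on $S$, of total variation at most $C\eps$, such that for all $X\in C(P)\cap W^{1,1}(\operatorname{int}P)$,
\begin{multline*}
\Bigl|\int_P(f^2\db X+2fhX)-\int X\id\mu\Bigr|\\
\le C\eps^{3/2}\norm X_\infty+C\sum_{x\in S}\bigl(\abs u\rho+\rho^2\bigr)(x)\,\osc_xX .
\end{multline*}
\end{lemma}

\begin{proof}
We may take $X$ real. We write $\approx$ for equality up to an error of the stated size.

We first compare sums with integrals. For a unit vector $e\in\T$, put $\delta_eX(x)=X(x+e)-X(x)$ if both sites are in $S$, and $\delta_eX(x)=0$ otherwise. If $p(x)$ is a fixed quadratic form in $u(x)$, we claim that
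\begin{equation}\label{eq:sumint}
\frac{\sqrt3}2\sum_xp(x)\,\delta_eX(x)\approx\int_Pp\,\partial_eX .
\end{equation}
Note that $\abs{p(x)-p(y)}\le C(\abs u\rho+\rho^2)(x)$ for $y\sim x$. Call $x\in S$ \emph{exposed} if it has a neighbour outside $S$. At an exposed site, the same bound holds for $\abs{p(x)}$ itself.

Let $P'\subset P$ be the union of the lattice triangles with all three vertices in $S$. Let $X'$ be the piecewise linear interpolant of $X|_S$ on $P'$. If $x\in S$ is not exposed, then $[x,x+e]$ is a side of two triangles of $P'$. They have total area $\sqrt3/2$, and $\partial_eX'=\delta_eX(x)$ on both. Each triangle has exactly one side parallel to $e$. So the left-hand side of \eqref{eq:sumint} is $\approx\int_{P'}p\,\partial_eX'$.

We have $\abs{X-X'}\le\osc_xX$ on the triangles at $x$, and $\partial P'$ lies in the cells of exposed sites. The divergence theorem in each cell thus gives $\int_{P'}p\,\partial_e(X-X')\approx0$. The set $P\setminus P'$ also lies in exposed cells. Applying the divergence theorem there to $X-X(x)$ gives $\int_{P\setminus P'}p\,\partial_eX\approx0$. This proves \eqref{eq:sumint}.

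Now multiply \eqref{eq:local} by $X(x)$ and sum over $S$. By \eqref{eq:diff}, both $\abs{w(x)}$ and $\abs{\sigma_\pm(x,k)}$ are at most $C\rho(x)$. The left-hand side of \eqref{eq:local} equals $-\frac32\Re(\omega^{\mp1}fh)+\frac s3\sum_kw_k$, and $\norm s\norm{Ku}\le C\eps^{3/2}$. Its weighted sum is therefore
\[
\approx-\sqrt3\,\Re\Bigl(\omega^{\mp1}\int_PfhX\Bigr).
\]
For each orbit $O$ that meets the flake, choose a site $x_O\in S$ carrying one of its atoms. The terms of \eqref{eq:local} containing $s^2$ and $\sigma_\pm$ contribute $\approx\frac12\int X\id\mu_\pm$, where
\[
\mu_\pm=\sum_xs(x)^2\delta_x+\sum_O\sigma_\pm(O)^2\delta_{x_O}\ge0 .
\]
The remaining terms contribute exactly
\[
-\frac12\sum_{x,k}u_{k\pm1}(x)\,u_k(x-\omega^k)\,\delta_{-\omega^k}X(x).
\]
Up to $C\abs{u(x)}\rho(x)$, the product of the two values of $u$ is
\[
p_k=\Re(\omega^{-k\mp1}f)\Re(\omega^{-k}f)=\tfrac12\Re(\omega^{k\mp1}f^2)-\tfrac14\abs f^2,
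\]
evaluated at $x$. Since $\sum_k\omega^{-k}p_k=\frac34\omega^{\mp1}f^2$, formula \eqref{eq:sumint} shows that this contribution is
\[
\approx\frac1{\sqrt3}\int_P\sum_kp_k\,\partial_{\omega^k}X=\frac{\sqrt3}2\Re\Bigl(\omega^{\mp1}\int_Pf^2\db X\Bigr).
\]
Altogether,
\[
\Re\Bigl(\omega^{\mp1}\int_P(f^2\db X+2fhX)\Bigr)\approx-\frac1{\sqrt3}\int X\id\mu_\pm .
\]
Define $\mu$ by $\Re(\omega^{\mp1}\mu)=-\mu_\pm/\sqrt3$. It is $\Gamma$-valued, and \eqref{eq:squares} bounds its total variation.
\end{proof}

Write $F=f^2$. If $X$ is $C^1$ near $P$, the two lemmas give
\begin{equation}\label{eq:lip}
\Bigl|\int F\,\db X\Bigr|\le C\eps\norm X_{L^\infty(P)}+C\eps^{1/2}\norm{\nabla X}_{L^\infty(P)}.
\end{equation}
Fix a smooth radial probability density $\eta$ supported in $\D$. Put $\eta_R=R^{-2}\eta(\cdot/R)$, and let $d$ be the distance to $\C\setminus P$.

\begin{lemma}\label{lem:tight}
Let $u$ be $\eps$-admissible and $R\ge1$. Then
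\begin{equation}\label{eq:smooth}
\norm{F-F*\eta_R}_1\le C\bigl(R\eps+\eps^{1/2}\log2R\bigr).
\end{equation}
If the flake is simply connected and $1\le2\delta\le R$, then
\begin{equation}\label{eq:layer}
\int_{\{d\le\delta\}}\abs F\le C\Bigl(\frac\delta R+R\eps+\eps^{1/2}\log2R\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy}, $\norm{F-F*\eta_1}_1\le C\sum_{x\sim y}\abs{F(x)-F(y)}\le C\eps^{1/2}$. Because $\eta$ is radial, the kernel $J=\Cau(\eta_1-\eta_R)$ vanishes for $\abs z\ge R$. It satisfies $\abs J\le C(1+\abs z)^{-1}$ and $\abs{\nabla J}\le C(1+\abs z)^{-2}$. For $\norm q_\infty\le1$ and $X=J*q$ we obtain
\[
\int(F*\eta_1-F*\eta_R)\,q=\int F\,\db X,\qquad\abs X\le CR,\qquad\abs{\nabla X}\le C\log2R .
\]
So \eqref{eq:smooth} follows from \eqref{eq:lip}.

For \eqref{eq:layer}, tile the plane by squares of side $\delta$. Let $Q$ be one that meets $P\cap\{d\le\delta\}$, and write $tQ$ for its concentric dilates. The open set $\C\setminus P$ is connected and unbounded, and it meets $4Q$. It therefore contains a simple polygonal arc $\gamma\subset6Q$ that is a crosscut of a vertical or horizontal strip of width $\delta$. The two cases are alike, so let the strip be $I\times\R$, and let $Q^+$ be its part above $\gamma$.

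Choose $\chi_1\in C_c^\infty(I)$ with $\int\chi_1=\delta/2$. Choose $\chi_2$ equal to one below the top of $6Q$ and to zero above the top of $8Q$. Both can be taken with values in $[0,1]$ and derivatives at most $C/\delta$. The function
\[
X_Q(z)=\chi_1(\Re z)\,\chi_2(\Im z)\,\one_{Q^+}(z)
\]
is supported in $8Q$. It is smooth off $\gamma$, and in particular near $P$. Moreover, $\Im\int_{\C\setminus\gamma}\db X_Q=-\delta/4$. Any constant $m$ thus satisfies
\[
\frac\delta4\abs m\le\Bigl|\int F\,\db X_Q\Bigr|+\frac C\delta\int_{8Q}\abs{F-m},
\]
and consequently
\[
\int_Q\abs F\le C\delta\Bigl|\int F\,\db X_Q\Bigr|+C\inf_m\int_{8Q}\abs{F-m}.
\]
We sum over $Q$. Applying \eqref{eq:lip} to a combination of the $X_Q$ with suitable unimodular coefficients bounds the sum of the first terms by $C(\delta\eps+\eps^{1/2})$. By Poincar\'e's inequality, the second terms add up to at most $C\norm{F-F*\eta_R}_1+C\delta\norm{F*\nabla\eta_R}_1$. Since $\norm{F*\nabla\eta_R}_1\le C/R$, this gives \eqref{eq:layer}.
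\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $u$ with $\norm u=1$ and $\norm{Ku}=E_1=:\eps$. For the lower bounds we may assume that $\eps$ is smaller than a universal constant. Then $\norm F_1=(1-\frac13\norm s^2)/\sqrt3\ge1/2$.

We have $\int_P\abs{F*\eta_R}\le CN/R^2$. Taking $R$ to be a large multiple of $\sqrt N$ in \eqref{eq:smooth}, we find
\[
1\le C\bigl(\sqrt N\,\eps+\eps^{1/2}\log N\bigr).
\]
This implies $\eps\ge c/\sqrt N$. If the flake is simply connected, use \eqref{eq:layer} with $\delta=r\ge1/2$ and $R$ a large multiple of $r$. Then $1\le C(r\eps+\eps^{1/2}\log4r)$, so $\eps\ge c/r$.

For the upper bound we may assume $r$ large, since $E_1\le3$. Take $u_k=\chi\Re\omega^k$, where $\chi$ is a cut-off function for an inscribed disc of radius $r$. Then $s=0$, and the first line of \eqref{eq:diff} gives $\norm{Ku}\le C\norm u/r$.
\end{proof}

\section{The continuum problem}\label{sec:cont}
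We give meaning to \eqref{eq:bvp} by moving it to the disc. Put $V=\abs{\psi'}$ and
\begin{equation}\label{eq:transplant}
a=(f\circ\psi)\sqrt{\psi'},\qquad\alpha=(h\circ\psi)\sqrt{\psi'}\;\overline{\psi'}.
\end{equation}
Then $\norm f_2^2=\int V\abs a^2$, $\norm h_2^2=\int\abs\alpha^2/V$ and $\abs\Omega=\int V^2$. By H\"older's inequality, $h\in L^2(\Omega)$ implies $\alpha\in L^{4/3}(\D)$. Problem \eqref{eq:bvp} becomes $\db a=\alpha$ with
\begin{equation}\label{eq:phase}
za=e^{i\varphi}\bar a\qquad\text{a.e. on }\partial\D .
\end{equation}

Let $\Hc$ be the space of functions $a=a_0+\Cau\alpha$ with $a_0\in H^2$ and $\alpha\in L^{4/3}(\D)$. Since $\Cau\alpha\in W^{1,4/3}_{\rm loc}(\C)$, the trace theorem shows that $a(t\,\cdot)$ converges in $L^2(\partial\D)$ as $t\uparrow1$. We say that $a\in\Hc$ \emph{has phase $\varphi$} if this limit satisfies \eqref{eq:phase}. Note that $a$ has some phase if and only if $za^2\in\Gamma$ a.e. on $\partial\D$.

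Let $\Theta$ be the holomorphic function with $\Re\Theta(0)=0$ whose imaginary part is the Poisson integral of $\varphi/2$. We have $\abs{e^{4\Theta}}\le2\Re e^{4\Theta}$, so $e^\Theta\in H^4$. For $\alpha\in C_c^\infty(\D)$ define
\begin{equation}\label{eq:green}
G_0\alpha(z)=\frac1\pi\int_\D\Bigl(\frac{\alpha(\zeta)}{z-\zeta}+\frac{\overline{\alpha(\zeta)}}{1-z\bar\zeta}\Bigr)\id A(\zeta),\qquad G_\varphi\alpha=e^\Theta G_0(e^{-\Theta}\alpha).
\end{equation}
Then $G_\varphi\alpha$ lies in $\Hc\cap L^4(\D)$, has phase $\varphi$, and satisfies $\db G_\varphi\alpha=\alpha$.

Suppose that $a\in\Hc$ has phase $\varphi$ and that $\beta\in C_c^\infty(\D)$. Then $za\,G_{-\varphi}\beta$ is real on $\partial\D$. Stokes' theorem on the discs $\abs z<t$ gives, as $t\uparrow1$,
\begin{equation}\label{eq:adjoint}
\Im\int_\D a\beta=-\Im\int_\D\db a\;G_{-\varphi}\beta .
\end{equation}
Define
\[
\Nc(V,\varphi)=\sup\Bigl\{\Im\int_\D\beta\,G_\varphi\alpha\ :\ \alpha,\beta\in C_c^\infty(\D),\ \int\frac{\abs\alpha^2}V\le1,\ \int\frac{\abs\beta^2}V\le1\Bigr\}.
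\]
By \eqref{eq:green}, $\Nc$ is lower semicontinuous under locally uniform convergence of $V$ and weak-$*$ convergence of $\varphi$. By \eqref{eq:adjoint}, $\Nc(V,-\varphi)=\Nc(V,\varphi)$, and
\begin{equation}\label{eq:apriori}
\int V\abs a^2\le\Nc(V,\varphi)^2\int\frac{\abs{\db a}^2}V\qquad\text{for all }a\in\Hc\text{ with phase }\varphi .
\end{equation}

The next proposition shows that $\Nc$ is finite. Thus $G_\varphi$, carried back to $\Omega$ by \eqref{eq:transplant}, extends to a bounded operator $G_{\Omega,\varphi}$ on $L^2(\Omega)$, of norm $\Nc=2/\lambda_1$. By \eqref{eq:apriori}, if $\db f=h\in L^2(\Omega)$ and the corresponding $a$ lies in $\Hc$ and has phase $\varphi$, then $f=G_{\Omega,\varphi}h$.

\begin{proposition}\label{prop:lune}
Let $V\in L^2(\D)$ be smooth and positive, and let $\abs\varphi\le\varphi_0\le\pi/6$. Then $(2\pi-4\varphi_0)\Nc(V,\varphi)^2\le4\int V^2$. In particular,
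\[
\lambda_1(\Omega,\varphi)^2\ge\frac{2\pi-4\varphi_0}{\abs\Omega},\qquad\text{and}\qquad\Lambda\ge\frac{4\pi}3 .
\]
\end{proposition}

\begin{proof}
Replace $V$ by $V(t\,\cdot)$ and $\varphi$ by its Poisson integral at radius $t<1$. By lower semicontinuity, it suffices to treat this case, in which $V$ and $\Theta$ are smooth on $\overline\D$.

Now $G_{\pm\varphi}$ map $L^p(\D)$ to $W^{1,p}(\D)$ for $1<p<\infty$. They are compact on $L^2$, so the supremum defining $\Nc$ is attained at some $\alpha,\beta\in L^2$. Put $\kappa=1/\Nc$, $a=G_\varphi\alpha$ and $g=G_{-\varphi}\beta$. By \eqref{eq:adjoint} and the case of equality in the Cauchy--Schwarz inequality, $\beta=i\kappa V\bar a$ and $\alpha=-i\kappa V\bar g$. With $b=-ig$, this reads
\begin{equation}\label{eq:system}
\db a=-\kappa V\bar b,\qquad\db b=\kappa V\bar a .
\end{equation}
By bootstrapping, $a$ and $b$ are smooth in $\D$ and belong to $W^{1,p}(\D)$ for all finite $p$. On $\partial\D$,
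\begin{equation}\label{eq:bdry}
za^2=e^{i\varphi}\abs a^2,\qquad zb^2=-e^{-i\varphi}\abs b^2,\qquad\Re(zab)=0 .
\end{equation}

We need to know the common zeros of $a$ and $b$. The vector $Z=(e^{-\Theta}a,e^\Theta g)$ satisfies $zZ=\bar Z$ on $\partial\D$. Setting $Z(z)=z^{-1}\overline{Z(1/\bar z)}$ for $\abs z>1$ extends it to a $W^{1,p}$ function near $\overline\D$ with $\abs{\db Z}\le C\abs Z$. By the Carleman similarity principle \cite[Theorem~2.2]{FHS}, such a function is locally the product of a continuous invertible complex matrix and a holomorphic vector. Hence there are finitely many common zeros in $\overline\D$. Near each such zero $z_0$,
\begin{equation}\label{eq:zero}
(a,b)=(z-z_0)^m\bigl((c_1,c_2)+o(1)\bigr),\qquad m\ge1,\quad(c_1,c_2)\ne0 .
\end{equation}

For $\xi\ne0$ with $\abs{\arg\xi}<\pi/2-\varphi_0$, put $Y=(b+\xi a)(a-\bar\xi b)$. By \eqref{eq:system},
\begin{equation}\label{eq:Y}
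\db Y=\kappa V\bigl(\abs{a-\bar\xi b}^2-\abs{b+\xi a}^2\bigr).
\end{equation}
This is real, so there is a real function $U\in C^1(\overline\D)$ with $2\partial U=Y$. By \eqref{eq:bdry}, its outward normal derivative is
\[
\Re(zY)=\Re(\xi e^{i\varphi})\bigl(\abs a^2+\abs b^2\bigr),
\]
which is positive except at the common zeros. At a common zero, \eqref{eq:zero} gives
\[
U(z)-U(z_0)=\frac{\Re\bigl[(c_2+\xi c_1)(c_1-\bar\xi c_2)(z-z_0)^{2m+1}\bigr]}{2m+1}+o\bigl(\abs{z-z_0}^{2m+1}\bigr).
\]
The coefficient vanishes for at most two values of $\xi$. For all other values, the leading term is negative along some ray into $\D$, because $2m+1\ge3$.

So, for all but finitely many $\xi$, the function $U$ attains its minimum at an interior point that is not a common zero. At this point $Y=0$, and the Hessian of $U$ is nonnegative, which means $\abs{\partial Y}\le\db Y$. The two factors of $Y$ cannot both vanish there. Hence \eqref{eq:Y} forces $b+\xi a=0$ and $a\ne0$.

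Let $q=-b/a$, so that $Y=-a^2(q-\xi)(1+\bar\xi q)$. At the minimum we have $q=\xi$ and $\abs{\partial q}\le\abs{\db q}$. Thus the image under $q$ of the set $\{a\ne0,\ \abs{\partial q}\le\abs{\db q}\}$ contains almost every $\xi$ in the sector. By \eqref{eq:system}, $\abs{\db q}=\kappa V(1+\abs q^2)$. On this set the Jacobian of $q$ therefore has modulus at most $\kappa^2V^2(1+\abs q^2)^2$, and the area formula gives
\[
2\pi-4\varphi_0=\int_{\abs{\arg\xi}<\pi/2-\varphi_0}\frac{4\id A(\xi)}{(1+\abs\xi^2)^2}\le4\kappa^2\int_\D V^2 .\qedhere
\]
\end{proof}

For $\varphi_0=0$ the proposition reduces to \eqref{eq:BFSV}. For $\varphi_0=\pi/6$ it is close to optimal.

\begin{lemma}\label{lem:lens}
We have $\Lambda<4.361$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the intersection of the two discs $\abs{z\pm i/\sqrt3}<2/\sqrt3$. It is a lens with angles $2\pi/3$ at $\pm1$. By the inscribed angle theorem, $(1+\bar z)^2\nn$ has argument $\pi/6$ on the upper arc and $-\pi/6$ on the lower arc. Take
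\[
f=(1-t\abs z^2)(1+\bar z),\qquad\db f=1-2t\abs z^2-tz,\qquad t=9/20 .
\]
Since $\partial\Omega$ is rectifiable, $\psi'\in H^1$. So the corresponding $a$ lies in $\Hc$, and it has a phase.

Let $M_j=\int_\Omega\abs z^{2j}$. The divergence theorem gives $M_j=(I_j+I_{j+1})/(j+1)$, where $I_j=\int_0^{\pi/3}\bigl(\frac{5-4\cos\vartheta}3\bigr)^j\id\vartheta$. Explicitly,
\begin{align*}
M_0&=\tfrac{8\pi}9-\tfrac{2\sqrt3}3=1.63782\ldots,&
M_1&=\tfrac{8\pi}9-\tfrac{4\sqrt3}3=0.48312\ldots,\\
M_2&=\tfrac{344\pi}{243}-\tfrac{22\sqrt3}9=0.21345\ldots,&
M_3&=\tfrac{664\pi}{243}-\tfrac{44\sqrt3}9=0.11663\ldots
\end{align*}
Using the symmetry $z\mapsto-z$, we find
\begin{align*}
\norm{\db f}_2^2&=M_0-4tM_1+t^2(M_1+4M_2)<1.03895,\\
\norm f_2^2&=M_0+M_1-2t(M_1+M_2)+t^2(M_2+M_3)>1.56085 .
\end{align*}
By \eqref{eq:apriori}, $\Lambda\le4M_0\norm{\db f}_2^2/\norm f_2^2<4.361$.
\end{proof}

\section{Proofs of Theorems \ref{thm:const} and \ref{thm:limit}}\label{sec:limit}
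Consider simply connected flakes $S_n$ and numbers $\eps_n\to0$ such that the areas $\abs{\Omega_n}$ are bounded. For $\eps_n$-admissible vectors $u_n$ on $S_n$, we rescale the functions of Section~\ref{sec:lattice}:
\[
f_n(z)=\eps_n^{-1}f(z/\eps_n),\qquad h_n(z)=\eps_n^{-2}h(z/\eps_n).
\]
Both sequences are bounded in $L^2(\C)$. Let $d_n$ be the distance to $\C\setminus\Omega_n$, and fix $0<\delta\le1/4$. Applying \eqref{eq:layer} with $\delta/\eps_n$ and $R=\sqrt\delta/\eps_n$ gives
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\int_{\{d_n\le\delta\}}\abs{f_n}^2\le C\sqrt\delta .
\end{equation}
The set $\{d_n>\delta\}$ can be covered by at most $C\delta^{-2}$ discs of radius $\delta/2$ centred in it. We call them the \emph{inner discs}.

\begin{lemma}\label{lem:compact}
Assume that $0\in\Omega_n$ and that $\psi_n$ converges locally uniformly to a conformal map $\psi$ onto a domain $\Omega$. Along a subsequence, $f_n\to f$ in $L^2_{\rm loc}(\Omega)$ and $h_n\to h$ weakly in $L^2(\Omega)$, with $\db f=h$. The function $a$ in \eqref{eq:transplant} lies in $\Hc$ and has a phase. If moreover $\abs{\Omega_n}\to\abs\Omega$, then $f_n\to f\one_\Omega$ in $L^2(\C)$.
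\end{lemma}

\begin{proof}
\emph{Interior compactness.} Let $\chi$ be a cut-off function equal to one on an inner disc and supported in the concentric disc of radius $3\delta/4$. Apply the first statement of Lemma~\ref{lem:energy} to $\chi(\eps_n\cdot)u_n$. It shows that the differences of this vector between neighbouring sites have norm at most $C_\delta\eps_n$. By the Kolmogorov--Riesz theorem, the restrictions of $f_n$ to inner discs, translated to the origin, are precompact in $L^2$.

Every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. So a subsequence converges in $L^2_{\rm loc}(\Omega)$. It also follows that $\abs{f_n}^2$ is uniformly integrable on $\{d_n>\delta\}$. Together with \eqref{eq:tight}, this gives convergence in $L^2(\C)$ when $\abs{\Omega_n}\to\abs\Omega$.

By \eqref{eq:diff}, on the flake we have $h(x)=\frac23\sum_k\omega^{-k}(u_k(x)-u_k(x-\omega^k))$. Since $\norm s^2\le C\eps_n$, the limits satisfy
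\[
h=\frac23\sum_k\omega^{-k}\partial_{\omega^k}\Re(\omega^{-k}f)=\frac23\sum_k\omega^{-k}\bigl(\Re\partial f+\Re(\omega^k\db f)\bigr)=\db f .
\]

\emph{The conservation law on the disc.} Let $\phi_n=\psi_n^{-1}$. The Schwarz lemma gives $\abs{\phi_n'}\le2(1-\abs{\phi_n})/d_n$, and Koebe's theorems give $d_n\ge\psi_n'(0)(1-\abs{\phi_n})^2/16$. Hence $\abs{\phi_n'}\le Cd_n^{-1/2}$.

For $X\in C^\infty(\C)$, we apply Lemma~\ref{lem:square} to $X(\phi_n(\eps_n\cdot))$. Integrating the last bound along segments from the centres of the cells, we see that all oscillations $\osc_x$ are at most $C\eps_n^{1/2}$. Those with $d_n(\eps_nx)>\delta/2$ are at most $C_\delta\eps_n$. By Lemma~\ref{lem:energy} and \eqref{eq:tight}, the error in Lemma~\ref{lem:square} is at most $\eps_n(C\delta^{1/4}+o(1))$. Since $\delta$ is arbitrary, it is $o(\eps_n)$.

Define $a_n,\alpha_n$ from $f_n,h_n,\psi_n$ by \eqref{eq:transplant}. Changing variables and dividing by $\eps_n$, we get
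\begin{equation}\label{eq:disc}
\int_\D(a_n^2\db X+2a_n\alpha_nX)-\int X\id\mu_n\to0 ,
\end{equation}
where the $\mu_n$ are $\Gamma$-valued measures on $\D$ with bounded total variation. Passing to a subsequence, we have $\mu_n\to\mu$ and $2a_n\alpha_n\id A\to\tau$ weakly as measures on $\overline\D$. The measure $\mu$ is $\Gamma$-valued.

The restriction of $\tau$ to $\partial\D$ is purely atomic. Indeed, by \eqref{eq:tight}, the integral of $\abs{f_nh_n}$ outside the inner discs is at most $C\delta^{1/4}+o(1)$. The images of the inner discs under $\phi_n$ have bounded hyperbolic diameter. Along a further subsequence, each of them either stays in a compact subset of $\D$ or shrinks to a boundary point. So $\abs\tau$ gives mass at most $C\delta^{1/4}$ to $\partial\D$ minus a finite set.

\emph{Boundary values.} This step is a variant of the F. and M. Riesz theorem. In \eqref{eq:disc}, take $X$ to be the Cauchy transform of a test function supported off $\partial\D$. We find that $\Cau(\tau-\mu)$ equals $a^2$ a.e. in $\D$ and vanishes outside $\overline\D$. Using its vanishing at $1/\bar z$, we obtain for a.e. $z\in\D$
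\[
za(z)^2=\frac1\pi\int\frac{\zeta(1-\abs z^2)}{(z-\zeta)(1-\bar z\zeta)}\id(\tau-\mu)(\zeta).
\]
On the annulus $A_t=\{1-2t<\abs z<1-t\}$ we have $\abs{1-\bar z\zeta}\ge\max(t,\abs{z-\zeta})$. The modulus of the kernel therefore has integral at most $Ct$ over $A_t$, uniformly in $\zeta\in\overline\D$. Thus $\int_{A_t}\abs a^2\le Ct$. So the holomorphic function $a-\Cau\alpha$ has bounded square means on a sequence of circles tending to $\partial\D$. It belongs to $H^2$, and $a\in\Hc$.

Stokes' theorem now gives
\[
\tau-\mu=\db(a^2\one_\D)=2a\alpha\one_\D\id A-\tfrac12za^2\id\ell|_{\partial\D}.
\]
Since $\tau|_{\partial\D}$ is atomic, $\frac12za^2$ is the density of the absolutely continuous part of $\mu|_{\partial\D}$. It therefore lies in $\Gamma$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
i) We identify black and white vectors $u$ and $w$ on $S_n$ with the step functions
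\[
3^{1/4}\eps_n^{-1}\bigl(f,\tfrac{\sqrt2}3s\bigr)(\cdot/\eps_n)\qquad\text{and}\qquad3^{1/4}\eps_n^{-1}\bigl(h,\tfrac{\sqrt2}3\textstyle\sum_kw_k\bigr)(\cdot/\eps_n).
\]
These are isometric embeddings into the real Hilbert space $L^2(\C,\C\oplus\R)$. Let $T_n$ be the operator $\eps_nK^{-1}$, extended by zero on the orthogonal complement of the white vectors. Its nonzero singular values are $\eps_n/E_j(S_n)$. By Theorem~\ref{thm:gap}, the $T_n$ are uniformly bounded.

Suppose that $y_n\to y$ weakly, and let $h$ be the first component of $y$. By Lemma~\ref{lem:compact}, every subsequence of $T_ny_n$ has a further subsequence converging in norm to some $(f\one_\Omega,0)$. Here $\db f=h$ in $\Omega$, and the corresponding $a\in\Hc$ has a phase. If $y=0$, then $f=0$ by \eqref{eq:apriori}.

By a diagonal argument, a subsequence of $T_n$ converges strongly to an operator $T$. Along it, $T_ny_n\to Ty$ in norm whenever $y_n\to y$ weakly. It follows that $T$ is compact. Indeed, if $y_j\to0$ weakly, we can choose $n_j\to\infty$ with $\norm{T_{n_j}y_j-Ty_j}\to0$, and then $Ty_j\to0$. Consequently $(T_n-T)y_n\to0$ for every weakly convergent sequence $y_n$, that is, $\norm{T_n-T}\to0$.

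It remains to see that a single phase serves for all $y$. Let $y$ range over a countable dense $\Q$-linear subspace. For a.e. $z\in\partial\D$, the corresponding boundary values $a(z)$ form a $\Q$-linear space inside the closed proper subset $\{\zeta:z\zeta^2\in\Gamma\}$ of $\C$. They therefore lie on one real line. Let $\varphi(z)$ be the common argument of the nonzero values of $za(z)^2$, and let $\varphi(z)=0$ if there are none. Then $Ty=(G_{\Omega,\varphi}(h|_\Omega),0)$ on the dense subspace, and hence for all $y$. Norm convergence now gives \eqref{eq:conv}.

ii) First let $\Omega$ be an \emph{armchair polygon}, by which we mean a Jordan polygon with vertices in $\Q+\Q\omega$ and sides parallel to $1$, $\omega$ or $\omega^2$. Let $\varphi_\Omega=\pm\pi/6$ on the sides with $\nn\in\{\pm i,\pm i\omega,\pm i\omega^2\}$, respectively. Take $\eps_n=1/(n_0n)$, where $n_0$ is a common denominator of the vertices, and $S_n=\T\cap\eps_n^{-1}\overline\Omega$. For large $n$ these flakes are simply connected, and $\Omega_n\to\Omega$ by Carath\'eodory's kernel theorem. We claim that every limit in Lemma~\ref{lem:compact} has phase $\varphi_\Omega$.

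Consider a side with $\nn=-i$. Let $g$ be smooth, supported near an interior point of this side, and such that $\Re(\omega g)=0$ on the side. Put $v_k(x)=\Re(\omega^{-k}g(\eps_nx))$ on $S_n$, and $v=0$ elsewhere. Then
\[
(K^{\top}v)_k(x)=v_k(x+\omega^k)-v_k(x).
\]
Near the support of $v$, the site $x+\omega^k$ leaves $S_n$ only if $k=2$ and $\eps_nx$ is on the side. In that case $v_2(x)=0$. So $(K^\top v)_k$ is $O(\eps_n)$ on the boundary row, and it equals $\eps_n\partial_{\omega^k}\Re(\omega^{-k}g)+O(\eps_n^2)$ elsewhere. Passing to the limit in $\langle u_n,K^\top v\rangle=\langle Ku_n,v\rangle$ gives
\[
0=\Re\int_\Omega(f\db g+hg)=\frac12\Re\int_{\partial\Omega}fg\,\nn\id\ell .
\]
Hence $\Re(\bar\omega f)=0$ on this side, which means $f^2\nn\in e^{-i\pi/6}[0,\infty)$. The rotation of the lattice by $\omega$ preserves $f^2\nn$, and the reflection $z\mapsto\bar z$ conjugates it. This proves the claim for all sides. By the proof of i), $T_n$ converges in norm to $G_{\Omega,\varphi_\Omega}$, extended by zero.

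Next we approximate a general pair $(\Omega,\varphi)$ by armchair polygons $\Omega^j$, in the sense that
\begin{equation}\label{eq:approx}
\psi^j\to\psi\text{ locally uniformly},\qquad\abs{\Omega^j}\to\abs\Omega,\qquad\varphi_{\Omega^j}\to\varphi\text{ weakly-}* .
\end{equation}
This convergence is metrizable, so we can proceed in stages. Replacing $\psi$ by $\psi(t\,\cdot)$, we may assume that $\partial\Omega$ is an analytic Jordan curve. By weak-$*$ density, we may assume that $\varphi$ is a step function with values $\pm\pi/6$.

Approximate $\partial\Omega$ by a positively oriented Jordan polygon with rational vertices, including one near each jump of $\varphi$. Each of the triples $\{1,\omega,\omega^2\}$ and $\{-1,-\omega,-\omega^2\}$ spans the plane with nonnegative coefficients. We can thus replace each side by a fine staircase with at most two directions. We take these from the first triple where $\varphi=-\pi/6$, and from the second where $\varphi=\pi/6$. Erasing any small loops near the old vertices leaves an armchair polygon. As the approximation is refined, these curves converge uniformly to $\partial\Omega$ in suitable parametrizations. By Rad\'o's theorem \cite[Section~2.3]{Pommerenke}, their conformal maps then converge uniformly on $\overline\D$. This gives \eqref{eq:approx}.

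By \eqref{eq:green}, $G_{\Omega^j,\varphi_{\Omega^j}}h\to G_{\Omega,\varphi}h$ locally uniformly for every $h\in C_c^\infty(\Omega)$. Choose a diagonal sequence of flakes converging to $\Omega$, the $j$-th of which has its operator within $1/j$ of $G_{\Omega^j,\varphi_{\Omega^j}}$. By the proof of i), these operators have norm limits along subsequences. Every such limit must be $G_{\Omega,\varphi}$. This proves ii), and also the compactness of $G_{\Omega,\varphi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By Proposition~\ref{prop:lune} and Lemma~\ref{lem:lens}, it suffices to show that $NE_{\min}(N)^2\to\sqrt3\Lambda$. Recall that $N=4\sqrt3\abs P$.

We begin with the lower bound. Take simply connected flakes with $N\to\infty$, and let $\eps_n=\abs{P(S_n)}^{-1/2}$, so that $\abs{\Omega_n}=1$. We may assume that $E_1(S_n)/\eps_n$ has a finite limit $\kappa$, which is positive by Theorem~\ref{thm:gap}. We have to show that $4\kappa^2\ge\Lambda$.

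Choose $u_n,v_n$ with $Ku_n=E_1v_n$ and $K^\top v_n=E_1u_n$. Give them a fixed common norm, small enough for $u_n$ to be $\eps_n$-admissible. Then $\norm{f_n}_2$ is bounded below. By \eqref{eq:tight}, for a fixed small $\delta$, some inner disc carries a part of $\int\abs{f_n}^2$ that is bounded below. After a lattice translation, its centre tends to the origin.

The maps $\psi_n$ now have a subsequence converging to a conformal map onto a domain $\Omega$. This domain contains $\{\abs z<\delta\}$, and $\abs\Omega\le1$. Lemma~\ref{lem:compact} gives limits $f\ne0$ and $h$, and \eqref{eq:apriori} yields
\[
\Lambda\norm f_{L^2(\Omega)}^2\le4\norm h_{L^2(\Omega)}^2 .
\]
The rotation $z\mapsto-z$ exchanges the colours and turns $v_n$ into an admissible vector on $-S_n$. Its rescaled functions, evaluated at $-z$, are $-(\eps_n/E_1)\overline{h_n(z)}$ and $-(E_1/\eps_n)\overline{f_n(z)}$. The same argument therefore gives
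\[
\Lambda\kappa^{-2}\norm h_{L^2(\Omega)}^2\le4\kappa^2\norm f_{L^2(\Omega)}^2 .
\]
Since $f\ne0$, the two inequalities imply $\Lambda\le4\kappa^2$.

We turn to the upper bound. By \eqref{eq:approx} and the lower semicontinuity of $\Nc$, the infimum in \eqref{eq:Lambda} may be taken over armchair polygons with $\varphi=\varphi_\Omega$. Fix such a polygon, and let $S_n$ be the flakes used above for it. Given $N$, take the largest $n$ such that $S_n$ has at most $N$ atoms. Attach the $O(n)$ missing sites as a horizontal row to a rightmost site. The new flake is simply connected, and the row changes neither the limit domain nor the argument that identified the phase. Hence
\[
\limsup_{N\to\infty}NE_{\min}(N)^2\le\sqrt3\,\lambda_1(\Omega,\varphi_\Omega)^2\abs\Omega .
\]
Taking the infimum over polygons completes the proof.
\end{proof}

\section{Consequences for the two-valley Dirac operator}\label{sec:valley}
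In the notation of \cite{BFSV}, the continuum Hamiltonian is $T\oplus T$, with $T=-i\boldsymbol\sigma\cdot\nabla$, acting on four-component spinors $\Psi$. Writing $\mathbf t=i\nn$ for the tangent, the armchair boundary condition is
\[
\Psi_4=\nu\,\mathbf t\,\Psi_1,\qquad\Psi_3=\nu\,\bar{\mathbf t}\,\Psi_2 .
\]
The Hamiltonian is off-diagonal with respect to the pairs $(\Psi_1,\Psi_4)$ and $(\Psi_2,\Psi_3)$. One of its blocks is
\[
(\Psi_1,\Psi_4)\mapsto-2i\,(\db\Psi_1,\partial\Psi_4).
\]
Write $\Psi_1=f+ig$, $\Psi_4=\bar f+i\bar g$ and $\nu=-ie^{-i\varphi}$. The condition on $(\Psi_1,\Psi_4)$ then says that both $f$ and $g$ satisfy the boundary condition in \eqref{eq:bvp}. So this block is $-2i$ times the complexification of the operator in \eqref{eq:bvp}, and the eigenvalues of the Hamiltonian are $\pm\lambda_j(\Omega,\varphi)$. For irregular $\Omega$ or $\varphi$, the space $\Hc$ specifies the self-adjoint realization that the lattice selects.

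For constant $\varphi$ and smooth $\Omega$, the results of \cite{BFSV,AQ} apply. If they were valid for all limits of Clar flakes, then \eqref{eq:BFSV} would give $c_*\ge(2\sqrt3\pi)^{1/2}\approx3.30$, and the Faber--Krahn inequality would give $c_*\approx3.35$. Theorem~\ref{thm:const} rules out both. The reason is visible in the proof of Theorem~\ref{thm:limit}: opposite armchair edges of a Clar flake carry phases that differ by $\pi/3$, and a staircase of either kind of edge can follow any curve.

For large simply connected Clar flakes, the constant $2\pi$ in \eqref{eq:BFSV} should therefore be replaced by $4\pi/3$. In physical units, with Fermi velocity $v_f$ and area $A$, the gap is at least
\[
\bigl(2\sqrt{4\pi/3}-o(1)\bigr)\,\hbar v_f\,A^{-1/2},
\]
uniformly in the shape. Lens-shaped flakes come within $2.1\%$ of this value. For a hopping energy of $2.7\,\mathrm{eV}$, the bound is about $14.5\,\mathrm{eV}/\sqrt N$.

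\end{document}
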